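\documentclass[pre,preprint,eqsecnum]{revtex4}
\usepackage{bm,amsmath,amssymb}

\begin{document}
\title{Uniform long-time asymptotics of continuous-time random walks
with superheavy-tailed waiting times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the long-time behavior of the position density of a decoupled
continuous-time random walk with superheavy-tailed waiting times and
asymmetric power-law jumps, with a relative error that tends to zero
uniformly on the whole line. The known limiting density, which describes
only typical displacements, has heavy-tailed, exponential or identically
vanishing branches. We prove that the heavy-tailed branches remain exact
at all large distances. On a half-line where the limiting density
vanishes, we obtain a second scaling function and the probability of
finding the particle there. An exponential branch has to be replaced by
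the sum of a saddle-point term and a single-jump term. For walks with a
finite drift, we also give a necessary and sufficient condition on the
waiting times for the exponential law to survive up to the single-jump
region.
\end{abstract}

\maketitle

\section{INTRODUCTION}

A continuous-time random walk (CTRW) describes a particle that alternates
random periods of rest with instantaneous random jumps \cite{MW}. It is a
standard model of transport in disordered media \cite{MK}. Especially
slow dynamics arises when the waiting times are superheavy-tailed, so that
all their moments of positive order diverge \cite{HW,DrKl}.

The typical displacements of such walks are well understood. The scaled
number of jumps is asymptotically exponential \cite{Dar}, and related
ultraslow scaling limits were constructed in Ref.~\cite{MS}. The limiting
density $\mathcal P(y)$ of the scaled position $a(t)X(t)$ was found for
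jumps with finite variance \cite{DK}, for symmetric heavy-tailed jumps
\cite{DYBKL}, and, by Denisov, Bystrik, and Kantz \cite{DBK}, for
asymmetric heavy-tailed jumps. The resulting approximation
$P(x,t)\approx a\mathcal P(ax)$ of the position density leaves three
questions open. First, it concerns fixed values of $ax$ only. Second,
$\mathcal P$ may vanish on a half-line, where, as noted in
Ref.~\cite{DBK}, it gives no usable approximation. Third, $\mathcal P$ may
decay exponentially on a side where the jumps have a power tail, so the
approximation must fail at some distance.

Other work treats parts of this problem. Alexander and Berger \cite{AB}
found the probability of making at least $n$ jumps by time $t$ for
superheavy-tailed lattice waiting times. Their formula is sharp for
moderately large $n$ and has logarithmic accuracy beyond that range. Large
deviations of random sums caused by one long jump have been obtained
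sharply \cite{CP} and logarithmically \cite{Zap}. Heat kernels of
time-fractional equations with symmetric spatial generators have been
estimated up to constants \cite{CKKW,CK}. The closest uniform result known
to us is that of Olvera-Cravioto, Blanchet, and Glynn \cite{OBG}, who
approximate the tail of a geometric sum of nonnegative variables by an
exponential term plus a power term. We borrow this two-term structure. In
our problem, however, the quantity is a density, the jumps have both
signs, and the number of jumps need not be close to geometric in the range
that matters.

Here we answer all three questions by determining $P(x,t)$ up to a factor
$1+o(1)$, uniformly in $x$, for all positive tail indexes. The main results
are Eqs.~(\ref{heavy}), (\ref{empty}), and (\ref{main}). To our knowledge,
the last two have no counterpart in the earlier theory of these walks.

Section~\ref{Mod} fixes the model and recalls the limiting densities. In
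Sec.~\ref{Aux} we estimate the distributions of the number of jumps and of
their sum. The uniform formulas are derived in Sec.~\ref{Uni} and applied
in Sec.~\ref{App}. Section~\ref{Con} contains the conclusions, and the
Appendix supplies the estimates for an exponentially tilted walk.

\section{MODEL AND BACKGROUND}
\label{Mod}

The waiting times and jump lengths are mutually independent and have
bounded densities $p(\tau)$ and $w(\xi)$ such that
\begin{equation}
p(\tau)\sim\frac{h(\tau)}{\tau}\quad(\tau\to\infty),\qquad
w(\xi)\sim\frac{u_\pm}{|\xi|^{1+\alpha_\pm}}\quad(\xi\to\pm\infty).
\end{equation}
Here $u_\pm>0$, $\alpha_\pm>0$, and $h$ is slowly varying. We may take $h$
positive and continuous on $[0,\infty)$. The survival probability
$V=V(t)=\int_t^\infty d\tau\,p(\tau)$ is slowly varying, and
$h(t)/V(t)\to0$ \cite{BGT}. The particle starts at the origin. Its
position $X(t)$ has density $V\delta(x)+P(x,t)$, where
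\begin{equation}
P(x,t)=\sum_{n=1}^\infty\pi_n w_n(x),
\label{sum}
\end{equation}
$\pi_n=\pi_n(t)$ is the probability of exactly $n$ jumps by time $t$, and
$w_n$ is the density of $S_n=\xi_1+\dots+\xi_n$.

Let $\alpha=\min\{\alpha_+,\alpha_-\}$, and let $\mu(R)$ and $\mu_2(R)$ be
the integrals of $\xi w(\xi)$ and $\xi^2w(\xi)$ over $[-R,R]$. For
$\alpha>1$ put $l_1=\mu(\infty)$. For $\alpha=1$ put
$\rho=u_+\delta_{1\alpha_+}-u_-\delta_{1\alpha_-}$, so that
$\mu(R)=[\rho+o(1)]\ln R$. We say that the walk has a \emph{drift} if
$l_1\ne0$ or $\rho\ne0$, and we give the drift the sign of this number.
We set $\beta=1$ for walks with a drift and $\beta=\min\{\alpha,2\}$
otherwise. In the single case $\alpha=1$, $\rho=0$, we also assume that
$b=\lim_{R\to\infty}\mu(R)$ exists and is finite.

The limiting density $\mathcal P(y)$ has the Fourier transform
$1/[1+\Phi(\kappa)]$, with $a=a(t)$ and $\Phi$ as follows \cite{DBK,DK}.

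(i) With a drift, $a=V/|l_1|$ or $a=V/[|\rho|\ln(1/V)]$. Then
$\mathcal P=e^{-|y|}$ on the side of the drift and $\mathcal P=0$ on the
other side.

(ii) Without a drift and for $\alpha<2$, $\alpha\ne1$, the Fourier
transform of $w$ satisfies $1-w_k\sim c_\alpha\Phi(k)$ as $k\to0$, where
$\Phi(k)=e^{-i\varphi\,\mathrm{sgn}k}|k|^\alpha$ and $c_\alpha>0$ and
$\varphi$ are constants. Here $a=(V/c_\alpha)^{1/\alpha}$. If
$\alpha_+\ne\alpha_-$, then $c_\alpha=u|\Gamma(-\alpha)|$, with $u$ the
amplitude of the heavier tail. On the side of the lighter tail,
$\mathcal P=0$ for $\alpha<1$ and $\mathcal P=e^{-|y|}/\alpha$ for
$\alpha>1$.

(iii) Without a drift and for $\alpha\ge2$, we have
$a^2\mu_2(1/a)\sim2V$, $\Phi=\kappa^2$, and $\mathcal P=e^{-|y|}/2$.

(iv) For $\alpha=1$ and $\rho=0$, i.e., $\alpha_\pm=1$ and $u_\pm=u$, we
have $a=V/(\pi u)$ and $\Phi=|\kappa|-ib\kappa/(\pi u)$.

The term with $b$, which is the usual shift of a Cauchy limit, is missing
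in Ref.~\cite{DBK}. It need not vanish. If $w=u/(b_\pm+|\xi|)^2$ for
$\xi\gtrless0$, with $u=b_+b_-/(b_++b_-)$, then $b=u\ln(b_-/b_+)$.

By reflection, it suffices to study $x\ge0$. The right branch of
$\mathcal P$ is of exactly one of three kinds:
\begin{itemize}
\item \emph{heavy-tailed}, if there is no drift and $\alpha_+=\alpha<2$;
\item \emph{empty}, if the drift is negative or
$\alpha_-<\min\{1,\alpha_+\}$;
\item \emph{exponential}, if the drift is positive, or if $\alpha>1$,
$l_1=0$, and either $\alpha_+>\alpha$ or $\alpha\ge2$.
\end{itemize}
Throughout, $y=ax$. The letters $C$ and $c$ denote positive constants
independent of $x$, $t$, and $n$, and $f\asymp g$ means $c\le f/g\le C$.
All asymptotic relations hold along arbitrary sequences of the variables,
and hence uniformly. Passing to subsequences, we may assume that
quantities such as $x$ and $y$ have finite or infinite limits.

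We use three standard facts. The first is Potter's bound \cite{BGT}: for
$f=h$ or $V$ and any $\eta>0$,
$f(v\tau)/f(\tau)\le C_\eta\max\{v^\eta,v^{-\eta}\}$. The second is the
Kolmogorov--Rogozin inequality \cite{Pet}: if a random variable falls in
every unit interval with probability at most $1-d$, then the sum of $n$
independent copies does so with probability at most $C(nd)^{-1/2}$.

The third is Gnedenko's local limit theorem \cite{IL}. Let
$A_n=n^{1/\alpha}$, $[n\ln(2+n)]^{1/2}$, or $n^{1/2}$ for $\alpha<2$,
$\alpha=2$, or $\alpha>2$, respectively. Let $B_n=0$ without a drift. With
a drift, let $B_n=nl_1$ for $\alpha>1$ and $B_n=n\mu(n)$ for $\alpha=1$.
Then
\begin{equation}
\sup_z|A_nw_n(B_n+A_nz)-g(z)|\to0\quad(n\to\infty),
\label{LLT}
\end{equation}
where $g$ is a stable density. In particular, $w_n\le C/A_n$. The function
$g$ is uniformly continuous, and it is positive everywhere if
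$\alpha\ge1$. If $\alpha_+=\alpha<2$, it is positive for $z>0$ and
$g(z)\sim u_+z^{-1-\alpha}$ as $z\to\infty$.

\section{NUMBER OF JUMPS AND SUM OF JUMP LENGTHS}
\label{Aux}

\subsection{Probabilities $\bm{\pi_n}$}

We use exponential tilting, as is customary for lower tails of positive
sums \cite{JP,AB}. Let $p_s$ be the Laplace transform of $p$, let $s\to0$
with $\theta=st\ge1$, and put
\begin{equation}
q=1-p_s,\qquad \nu=-\frac{s}{p_s}\frac{dp_s}{ds},\qquad
D(\theta)=\frac{\theta^{\theta-1}}{\Gamma(\theta)}
\asymp\frac{e^\theta}{\sqrt\theta}.
\end{equation}
On $v>0$ define the probability densities
\[
r(v)=\frac{e^{-v}p(v/s)}{sp_s},\qquad
k_0(v)=\frac{e^{-v}V(v/s)}{q},\qquad k_1(v)=\frac{vr(v)}{\nu}.
\]
Potter's bound gives $q\sim V(1/s)$ and $\nu\sim h(1/s)$, so $\nu/q\to0$.
It also shows that $k_0$ and $k_1$ are bounded by $Cv^{-1/4}e^{-v/2}$.
Both converge locally uniformly to $e^{-v}$. Since $\pi_n$ is the
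convolution $V*p^{*n}$, we have exactly
\begin{equation}
\pi_n=qp_s^ne^\theta f_n(\theta),\qquad f_n=k_0*r^{*n}.
\label{tilt}
\end{equation}

Let $T_n$ be the sum of $n$ independent variables with density $r$. Its
mean is $n\nu$, and its variance is asymptotic to $n\nu$. Multiplication
by the argument acts on a convolution by the product rule, so
\begin{equation}
\theta f_n(\theta)=\langle\omega_0(\theta-T_n)\rangle
+n\nu\langle\omega_1(\theta-T_{n-1})\rangle,
\label{bias}
\end{equation}
where $\omega_0=vk_0$ and $\omega_1=k_0*k_1$. Both kernels vanish for
$v<0$, are bounded by $Ce^{-v/3}$, and converge uniformly to $ve^{-v}$ on
$v\ge0$.

A unit interval misses one of the sets $[0,1/2)$ and $(3/2,\infty)$, each
of which has $r$-probability at least $c\nu$. Hence $T_n$ falls in any
unit interval with probability at most $C(1+n\nu)^{-1/2}$. For
$n\nu\le4\theta$, Eq.~(\ref{bias}) thus gives
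$f_n(\theta)\le C/\sqrt\theta$. For $n\nu>4\theta$, Chebyshev's inequality
gives $\Pr\{T_{n-1}\le\theta\}\le C/(n\nu)$, and the same bound follows.
Therefore, for all $n$,
\begin{equation}
\pi_n\le Cqp_s^nD(\theta).
\label{pibound}
\end{equation}

Now let $1+n\nu-\theta=o(\sqrt\theta)$. The characteristic function of
$T_1$ is $1+\nu\psi(\kappa)$, where
\[
\psi(\kappa)=\int_0^\infty\frac{dv}{v}(e^{i\kappa v}-1)k_1(v)
\to-\ln(1-i\kappa).
\]
If $\theta$ has a finite limit, $T_n$ converges to a gamma variable of
shape $\theta-1$ (zero if $\theta=1$). Equation (\ref{bias}) then gives
$f_n(\theta)\sim e^{-\theta}D(\theta)$.

If $\theta\to\infty$, then $(T_n-\theta)/\sqrt\theta$ is asymptotically
standard normal by Lyapunov's theorem. Moreover,
$|1+\nu\psi|^n\le e^{-c\theta\kappa^2}$ on each bounded interval of
$\kappa$. Fourier inversion and dominated convergence give
\[
\sqrt{2\pi\theta}\,\langle\phi(\theta-T_n)\rangle\to\int dv\,\phi(v)
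\]
for continuous integrable $\phi$ with compactly supported Fourier
transform. The standard approximation argument (Ref.~\cite{Bre},
Chap.~10) extends this to continuous $\phi$ of compact support. The
unit-interval bound extends it further to $\omega_0$ and $\omega_1$. Thus
$f_n(\theta)\sim(2\pi\theta)^{-1/2}\sim e^{-\theta}D(\theta)$. In both
cases,
\begin{equation}
\pi_n\sim qp_s^nD(\theta)\quad\text{if}\quad
1+n\nu-\theta=o(\sqrt\theta).
\label{pisharp}
\end{equation}

The choice $s=1/t$ yields, for any fixed $K$,
\begin{equation}
\pi_n\le CVe^{-nV/2}\quad(\text{all }n),\qquad
\pi_n\sim Ve^{-nV}\quad(n\le K/V).
\label{geom}
\end{equation}
Consequently, uniformly over positive sequences $F_n$ for which $F_n/n$ is
nonincreasing,
\begin{equation}
\sum_n|\pi_n-Ve^{-nV}|F_n=o\Big(\sum_nVe^{-nV}F_n\Big).
\label{replace}
\end{equation}
Indeed, for $n>K/V$ we have $F_n\le2nVF_j$ whenever $1/(2V)\le j\le1/V$.
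These $n$ therefore contribute at most $CKe^{-K/2}$ times the last sum.

\subsection{Densities $\bm{w_n}$}

The next estimate is of a known type \cite{Nag,DDS,Ber}. We derive it
because we need a specific remainder and unequal tail indexes. Let
$z/A_n\to\infty$, and put $\ell=z/j$ with a fixed $j>4+4/\alpha_+$. Note
that $\eta=nz^{-\alpha_+}\le C(A_n/z)^{\alpha_+}\to0$.

Paths with a jump above $\ell$ contribute to $w_n(B_n+z)$ at most
\[
n\langle w(B_n+z-S_{n-1});\ B_n+z-S_{n-1}>\ell\rangle.
\]
They contribute at least the same average restricted to
$\xi_1,\dots,\xi_{n-1}\le\ell$. Since $(S_{n-1}-B_n)/z\to0$ in
probability and $n\Pr\{\xi>\ell\}\to0$, bounded convergence shows that
both bounds are asymptotic to $nu_+z^{-1-\alpha_+}$.

The other paths exist only for $n\ge2$. Split them into two nearly equal
blocks. The centered sum of one block is at least $z/2$, and the density
of the other is at most $C/A_n$. For $\lambda>0$,
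\[
\ln\langle e^{\lambda(\xi-B_n/n)};\xi\le\ell\rangle\le
\lambda|\mu(1/\lambda)-B_n/n|+\lambda^2\mu_2(1/\lambda)
+Ce^{\lambda\ell}\lambda^{\alpha_+}.
\]
Choose $\lambda=\min\{2K/A_n,\ \ln(1/\eta)/(2\ell)\}$. The first two terms
are $O(1/n)$ by the definitions of $A_n$ and $B_n$. The third is at most
$Cn^{-1}\eta^{1/2}\ln^{\alpha_+}(1/\eta)$. The exponential Chebyshev
inequality bounds the contribution of these paths by
$CA_n^{-1}(e^{-Kz/A_n}+\eta^{j/4})$, and $\eta^{j/4}/A_n=o(\eta/z)$ by the
choice of $j$. Hence, for every fixed $K$,
\begin{equation}
w_n(B_n+z)=[1+o(1)]\frac{nu_+}{z^{1+\alpha_+}}
+O\big(A_n^{-1}e^{-Kz/A_n}\big).
\label{LD}
\end{equation}
Together with $w_n\le C/A_n$, this gives for all $z>0$
\begin{equation}
w_n(B_n+z)\le C_K\big(nz^{-1-\alpha_+}+A_n^{-1}e^{-Kz/A_n}\big).
\label{LDbound}
\end{equation}
As $K$ is arbitrary, we also have
\begin{equation}
w_n(B_n+z)\sim nu_+z^{-1-\alpha_+}\quad\text{if}\quad
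z/A_n\to\infty,\ \ z\ge cA_n\ln n.
\label{LDpure}
\end{equation}
The mirror images of these formulas hold for $w_n(B_n-z)$.

\section{UNIFORM ASYMPTOTICS OF $\bm{P(x,t)}$}
\label{Uni}

\subsection{Bounded distances}
\label{Bnd}

Let $x$ stay bounded. If $\alpha<1$ or there is a drift, the series
$G(x)=\sum_{n\ge1}w_n(x)$ converges uniformly, by Eq.~(\ref{LLT}) or
(\ref{LDpure}), respectively. Also $G\ge w_2\ge c$, so Eq.~(\ref{geom})
gives
\begin{equation}
P(x,t)\sim VG(x).
\label{near1}
\end{equation}
If $\alpha=1$ and $\rho=0$, then $g$ is the Cauchy density of width
$\pi u$ centered at $b$. Since $w_n(x)\sim g(0)/n$, we get
\begin{equation}
P(x,t)\sim\frac{u}{\pi^2u^2+b^2}\,V\ln\frac1V.
\label{near2}
\end{equation}
If $\alpha>1$ and $l_1=0$, the terms of Eq.~(\ref{sum}) with $nV<\eta$ or
$nV>K$ total at most $Ca(\eta^{1-1/\beta}+e^{-K/2})$. By
Eqs.~(\ref{LLT}) and (\ref{geom}), the other terms form a Riemann sum for
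the mixture of stable densities whose Fourier transform is
$\int_0^\infty dv\,e^{-v-v\Phi}=1/(1+\Phi)$. Thus
\begin{equation}
P(x,t)\sim a\mathcal P(ax),
\label{near3}
\end{equation}
and this holds even if only $y$ is bounded. In the rest of this section,
$x\to\infty$ and $t\to\infty$, with no relation between them.

\subsection{Heavy-tailed branches}

Put $g_v(x)=v^{-1/\alpha}g(xv^{-1/\alpha})$ and
$F_n=\min\{n^{-1/\alpha},nx^{-1-\alpha}\}$. Then $g_n\le CF_n$, and
\[
w_n(x)-g_n(x)=o(F_n)
\]
uniformly in $n$. This follows from Eq.~(\ref{LD}) and the tail of $g$ if
$x/A_n\to\infty$. Otherwise $n\to\infty$, and it follows from
Eq.~(\ref{LLT}). The same two alternatives show that $g_v-g_n=o(F_n)$ for
$|v-n|\le1$ and $n\to\infty$. Bounded $n$ and $v$ contribute
$O(Vx^{-1-\alpha})$, which is negligible compared with
$\Sigma=\sum_nVe^{-nV}F_n$. Using Eq.~(\ref{replace}), we obtain
\[
P(x,t)=\int_0^\infty dv\,Ve^{-vV}g_v(x)+o(\Sigma).
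\]
The integral equals $a\mathcal P(ax)$, as their Fourier transforms agree.

It remains to bound the integral below by $c\Sigma$. For $\alpha\ge1$ we
have $g_n\ge cF_n$ for all $n$. For $\alpha<1$ this holds for
$n\le x^\alpha$. The part of $\Sigma$ with $n>x^\alpha$ is then at most a
constant times the part with $x^\alpha/2\le n\le x^\alpha$, because
$1/\alpha>1$. Hence, on a heavy-tailed branch,
\begin{equation}
P(x,t)\sim a\mathcal P(ax)\qquad(x,t\to\infty),
\label{heavy}
\end{equation}
including the regimes $ax\to0$ and $ax\to\infty$.

\subsection{Empty branches}

For a negative drift, put $Z_v=|l_1|v$ if $\alpha>1$ and
$Z_v=|\rho|v\ln(1+v)$ if $\alpha=1$. For $\alpha=\alpha_-<1$, put
$Z_v=v^{1/\alpha}Z$. Here $Z$ is the positive stable limit of $-S_n/A_n$,
for which $\langle e^{-\kappa Z}\rangle=e^{-c_\alpha\kappa^\alpha}$. We
first show that, uniformly in $n$,
\begin{equation}
w_n(x)\sim nu_+\langle(x+Z_n)^{-1-\alpha_+}\rangle.
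\label{against}
\end{equation}
For a negative drift this is Eq.~(\ref{LDpure}) with $z=x-B_n$.

For $\alpha<1$, put $L=x+A_n$. The left tail is the heavier one, so
$\langle e^{\xi/\ell};\xi\le\ell\rangle\le1-c\ell^{-\alpha}$ for large
$\ell$. For large $\ell\le L$, the exponential Chebyshev inequality gives
\begin{equation}
\Pr\{S_{n-1}\ge x-\ell,\ \max_{i<n}\xi_i\le\ell\}
\le Ce^{-x/\ell-cn\ell^{-\alpha}}\le Ce^{-c(L/\ell)^\alpha}.
\label{cheb}
\end{equation}
Take $\ell=L^{1-\eta}$ with a small $\eta>0$. Since $w$ is bounded, paths
with no jump above $\ell$ contribute at most $C\exp(-cL^{\eta\alpha})$ to
$w_n(x)$, which is negligible. With $U=(x-S_{n-1})/L$, the contribution of
the other paths is at most
\[
[1+o(1)]\,nu_+L^{-1-\alpha_+}\langle U^{-1-\alpha_+};U>L^{-\eta}\rangle.
\]
It is at least the same expression restricted to the event
$\Omega=\{\max_{i<n}\xi_i\le\ell\}$.

The complement of $\Omega$ has probability at most
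$CL^{\alpha-(1-\eta)\alpha_+}$. For small $\eta$ this is
$o(L^{-\eta(1+\alpha_+)})$, so the complement adds only $o(1)$ to the
average. Equation (\ref{cheb}) with $\kappa L$ in place of $\ell$ gives
$\Pr\{U\le\kappa,\Omega\}\le C\exp(-c\kappa^{-\alpha})$ for
$L^{-\eta}\le\kappa\le1$. The averaged variables are therefore uniformly
integrable. Finally, $U$ and $(x+Z_n)/L$ have the same weak limits, and
$Z$ has all negative moments. This proves Eq.~(\ref{against}).

The right-hand side of Eq.~(\ref{against}) satisfies the condition of
Eq.~(\ref{replace}). Its ratio at neighboring large values of $n$ tends to
one, and bounded $n$ are negligible. The sum can thus be replaced by an
integral, and on an empty branch
\begin{equation}
P(x,t)\sim u_+V\int_0^\infty dv\,ve^{-vV}
\langle(x+Z_v)^{-1-\alpha_+}\rangle\qquad(x,t\to\infty).
\label{empty}
\end{equation}
For $\alpha\ne1$ we have
$\langle e^{-\kappa Z_v}\rangle=\exp[-vV(\kappa/a)^\beta]$. Writing the
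power in Eq.~(\ref{empty}) as a Laplace integral, we find
\begin{equation}
P(x,t)\sim\frac{u_+a^{1+\alpha_+}}{V}\,\mathcal Q(ax),\qquad
\mathcal Q(y)=\frac{1}{\Gamma(1+\alpha_+)}\int_0^\infty d\kappa\,
\frac{e^{-y\kappa}\kappa^{\alpha_+}}{(1+\kappa^\beta)^2}.
\label{Q}
\end{equation}
The second scaling function $\mathcal Q$ describes one jump against the
bias. The two factors $1/(1+\kappa^\beta)$ account for the typical motion
before and after that jump.

\subsection{Exponential branches}

On an exponential branch, the parameter $\Delta=a^{\alpha_+}/V$ tends to
zero and $\Delta\ge V^C$. Define
\begin{equation}
y_0=\ln^2\frac1\Delta,\qquad
\mathcal T=\frac{u_+}{Vx^{1+\alpha_+}}=\frac{u_+a\Delta}{y^{1+\alpha_+}}.
\end{equation}
We next introduce a velocity $m$ and a decay rate $\Lambda$. For a
positive drift,
\begin{equation}
m=l_1\ \ (\alpha>1),\qquad m=\mu(x)\ \ (\alpha=1),\qquad
\Lambda=-\frac{\ln p_s}{m}.
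\end{equation}
Without a drift, $\Lambda$ is the unique positive root of
$p_sM(\Lambda)=1$, where
\begin{equation}
M(\lambda)=\int_{-\infty}^{1/a}d\xi\,e^{\lambda\xi}w(\xi),\qquad
m=\frac{M'(\Lambda)}{M(\Lambda)}.
\end{equation}
For $y\le y_0$, let $s\ge1/t$ be the smallest root of
\begin{equation}
\theta=st=1+\frac{\nu x}{m},
\label{saddle}
\end{equation}
which is the stationarity condition for $st-\ln s-\Lambda x$, and put
\begin{equation}
\mathcal E=\frac qm\,\frac{\theta^{\theta-1}}{\Gamma(\theta)}\,
e^{-\Lambda x}.
\end{equation}
Finally, if $\alpha_+=\alpha_-=1$, put
\begin{equation}
\mathcal C=\frac{u_-V}{\rho^2}
\max\Big\{\frac1{\ln x}-\frac1{\ln(1/V)},\,0\Big\},
\end{equation}
and otherwise put $\mathcal C=0$. With $H$ the Heaviside function, we will
show that
\begin{equation}
P(x,t)\sim\mathcal E\,H(y_0-y)+\mathcal T\,H(y-1)+\mathcal C
\qquad(x,t\to\infty).
\label{main}
\end{equation}

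We first check that the root exists. For $y\le y_0$ and
$1\le\theta\le(2+y)^2$, we have $s\to0$ because $y_0=t^{o(1)}$. Moreover,
\begin{equation}
[1-o(1)]V\le q\le CV(2+y)^{1/4},\qquad qx/m\le C(2+y)^{5/4}.
\label{qrange}
\end{equation}
The first estimate is Potter's bound. The second follows from
$Vx/m\le C(1+y)$ with a drift and from Eq.~(\ref{moments}) without one.
Since $\nu/q\to0$, the two sides of Eq.~(\ref{saddle}) cross in this
interval of $\theta$. For bounded $y$ we get $\theta\to1$ and $q\sim V$.

\subsubsection{Positive drift}

Let $N$ be the real solution of $B_N=x$. Then $N=x/m$ for $\alpha>1$, and
$N=(x/m)[1+O(\ln\ln x/\ln x)]$ for $\alpha=1$. For $N/2\le n\le2N$ we have
$B_n-x\sim m(n-N)$.

Suppose that $y\le y_0$. Then $NV\to0$ if $y\to0$, and $NV\sim y$
otherwise. For bounded $y$, $\mathcal E\asymp V/m\ge ca$. We also have
\begin{equation}
qNd\to0,\qquad d=A_N/x+|mN/x-1|.
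\label{small}
\end{equation}
For $y\le1$ this holds because $d\to0$. For $y\ge1$ it follows from
Eq.~(\ref{qrange}). Indeed, for $\alpha>1$ we have $d\le V^c$ and
$y_0=O(\ln^2(1/V))$. For $\alpha=1$ we have
$d=O(\ln\ln(1/V)/\ln(1/V))$ and $y_0\sim[\ln\ln(1/V)]^2$. Equation
(\ref{pibound}) now takes the form
\begin{equation}
\pi_n\le Cm\mathcal E\,p_s^{\,n-N}.
\label{pidrift}
\end{equation}
Fix a large $R$ and divide the sum (\ref{sum}) into four parts.

(a) \emph{The window $|B_n-x|\le RA_N$.} Here $q(n-x/m)\to0$ by
Eq.~(\ref{small}), so Eq.~(\ref{pisharp}) gives $\pi_n\sim m\mathcal E$.
By Eq.~(\ref{LLT}), the sum of $w_n(x)$ is a Riemann sum with mesh
$m/A_N\to0$. The contribution is $[1+o(1)]\,\mathcal E\int_{-R}^Rdz\,g(z)$.

(b) \emph{The rest of $N/2\le n\le2N$.} Apply Eq.~(\ref{LDbound}) or its
mirror image with $z=|B_n-x|$. By Eq.~(\ref{small}),
$p_s^{\,n-N}\le\exp[o(1)z/A_N]$. The exponential terms therefore
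contribute at most $C\mathcal Ee^{-R/2}$. For $n\ge N-1/q$ we have
$\pi_n\le Cm\mathcal E$, so the power terms contribute at most
\[
C\mathcal EN(RA_N)^{-\alpha}\le C\mathcal ER^{-\alpha}.
\]
Power terms with $N/2\le n<N-1/q$ occur only if $y\ge c$. By
Eq.~(\ref{geom}) they contribute at most
\[
CVe^{-NV/4}\frac Nm\Big(\frac qm\Big)^{\alpha_+}
\le Ca\Delta(2+y)^Ce^{-y/5}.
\]
This is $o(\mathcal E)$ for bounded $y$ and $o(\mathcal T)$ for
$y\to\infty$.

(c) \emph{The range $n<N/2$.} Equation (\ref{LDpure}) gives
$w_n(x)\sim nu_+(x-B_n)^{-1-\alpha_+}$, with $x-B_n\asymp x$. If
$y\to\infty$, then $B_n/x\to0$ for $n\le K/V$, and Eq.~(\ref{geom}) shows
that the contribution is asymptotic to $\mathcal T$. For bounded $y$ it is
at most $CVN^2x^{-1-\alpha_+}=o(V/m)=o(\mathcal E)$. In that case
$\mathcal TH(y-1)=o(\mathcal E)$ as well.

(d) \emph{The range $n>2N$.} Here
$w_n(x)\sim nu_-(B_n-x)^{-1-\alpha_-}$. If $\alpha_->1$,
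Eq.~(\ref{pidrift}) bounds the contribution by
$C\mathcal EN^{1-\alpha_-}m^{-\alpha_-}=o(\mathcal E)$. If $\alpha_-=1$,
then $\alpha_+=1$ and $w_n(x)\asymp1/(n\ln^2n)$. The terms with $n\le RN$
or $n\ge1/(RV)$ contribute at most $C_Rm\mathcal E/\ln^2N=o(\mathcal E)$.
Other terms exist only for bounded $y$, when $\mathcal E\asymp V/\ln x$.
Each of them equals
\[
[1+O(1/R)+o(1)]\,\frac{u_-V}{\rho^2n\ln^2n}.
\]
Summation over $RN<n<1/(RV)$ gives $\mathcal C+[O(1/R)+o(1)]\mathcal E$.

Adding the four parts and letting $R\to\infty$ proves Eq.~(\ref{main}) for
$y\le y_0$.

For $y>y_0$, part (c) is still asymptotic to $\mathcal T$. We now have
$NV\ge cy/\ln y$ and $1/A_{1/V}\le a\Delta^{-C}$. By Eq.~(\ref{geom}) and
$w_n\le C/A_n$, all terms with $n\ge N/2$ total at most
$Ca\Delta^{-C}e^{-cy/\ln y}=o(\mathcal T)$.

\subsubsection{No drift}

For bounded $y$, Eq.~(\ref{moments}) gives
$\mathcal E\sim ae^{-y}/\beta=a\mathcal P(y)$, and Eq.~(\ref{main})
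reduces to Eq.~(\ref{near3}). Let $y\to\infty$. Write $P=P^>+P^<$, where
$P^>$ collects the paths with at least one jump above $1/a$.

Paths with a jump above $x/2$ contribute at most
$n\langle w(x-S_{n-1});S_{n-1}<x/2\rangle\le Cnx^{-1-\alpha_+}$ to
$w_n(x)$. For $n\le K/V$, we have $S_{n-1}/x\to0$ in probability and
$n\Pr\{\xi>x/2\}\to0$. As in the derivation of Eq.~(\ref{LD}), their
contribution is then asymptotic to $nu_+x^{-1-\alpha_+}$. Summation with
the weights $\pi_n$ gives $[1+o(1)]\mathcal T$.

By Eq.~(\ref{LDbound}), paths with a jump in $(1/a,x/2]$ contribute at
most
\[
Cn\Delta V\sup_{z\ge x/2}w_{n-1}(z)\le
Cn\Delta V\big(nx^{-1-\alpha_+}+A_n^{-1}e^{-x/A_n}\big).
\]
Use $e^{-x/A_n}\le C_j(A_n/x)^j$ with $j>1+\alpha_+$, and
$A_n\le C(1+nV)/a$. The weighted sum is then
$O(\Delta\mathcal T+a\Delta y^{-j})=o(\mathcal T)$. Thus
$P^>\sim\mathcal T$.

Let $\tilde w=p_se^{\Lambda\xi}w(\xi)H(1/a-\xi)$. This is a probability
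density with mean $m$. If $\tilde w_n$ is its $n$-fold convolution, then
\begin{equation}
P^<=e^{-\Lambda x}\sum_n\pi_np_s^{-n}\tilde w_n(x).
\label{Pless}
\end{equation}
Put $N=x/m$. We prove in the Appendix that
\begin{equation}
m\sum_n\tilde w_n(x)\to1,\qquad
\limsup\ m\!\!\sum_{|n-N|>R\sqrt{N/q}}\!\!\tilde w_n(x)\le\frac CR.
\label{renewal}
\end{equation}
For $y\le y_0$ and $|n-N|\le R\sqrt{N/q}$, Eq.~(\ref{saddle}) gives
\[
|1+n\nu-\theta|=\nu|n-N|\le R\sqrt{\theta\nu/q}=o(\sqrt\theta).
\]
We may therefore use Eq.~(\ref{pisharp}) for these $n$ and
Eq.~(\ref{pibound}) for the rest. This yields $P^<\sim\mathcal E$. For
$y>y_0$, we use Eq.~(\ref{Pless}) with $s=1/t$, for which $\Lambda\sim a$.
Equations (\ref{pibound}) and (\ref{renewal}) give
$P^<\le Cae^{-y/2}=o(\mathcal T)$. This completes the proof of
Eq.~(\ref{main}).

Every sequence $(x,t)$ with $t\to\infty$ has a subsequence along which $x$
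is bounded or tends to $\pm\infty$. Hence
Eqs.~(\ref{near1})--(\ref{near3}), (\ref{heavy}), (\ref{empty}), and
(\ref{main}), with their mirror images, determine $P(x,t)$ up to a factor
$1+o(1)$ uniformly on the whole line.

\section{BEHAVIOR BEYOND THE LIMITING DENSITY}
\label{App}

\subsection{Displacements against the bias}

Consider an empty right branch with $\alpha\ne1$, and put
$\gamma=\alpha_+/\beta>1$. Equation (\ref{Q}) gives
\begin{equation}
\mathcal Q(y)\sim\frac{\Gamma(1+\alpha_+-2\beta)}{\Gamma(1+\alpha_+)}\,
y^{2\beta-1-\alpha_+}\quad(y\to0),\qquad
\mathcal Q(y)\sim y^{-1-\alpha_+}\quad(y\to\infty).
\end{equation}
Thus $\mathcal Q$ is integrable only for $\gamma<2$. Since our formulas
are uniform, they can be integrated over $x$. Bounded $x$ contribute
$O(V)$, while $a^{\alpha_+}/V\asymp V^{\gamma-1}$. We obtain
\begin{equation}
\Pr\{X(t)>0\}\sim\begin{cases}
\dfrac{u_+\Gamma(\gamma)\Gamma(2-\gamma)}{\beta\,\Gamma(1+\alpha_+)}\,
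\dfrac{a^{\alpha_+}}{V},&\gamma<2,\\[10pt]
\dfrac{u_+}{\Gamma(1+\alpha_+)}\,\dfrac{a^{\alpha_+}}{V}\ln\dfrac1a,
&\gamma=2,\\[10pt]
V\displaystyle\int_0^\infty dx\,G(x),&\gamma>2.
\end{cases}
\end{equation}
The last line follows by dominated convergence, because $P\le CVG$ and
Eq.~(\ref{against}) gives $G(x)=O(x^{2\beta-1-\alpha_+})$. The probability
of a displacement against the bias therefore decays as $V^{\gamma-1}$,
$V\ln(1/V)$, or $V$. It is carried by distances of order $1/a$ for
$\gamma<2$ and by distances of order one for $\gamma>2$.

\subsection{Range of validity of the exponential law}

Let $\alpha>1$ and $l_1>0$, so that $x/m=y/V$. Suppose that $y\le y_0$ and
that $\zeta=yh(t)/V$ is bounded. Equation (\ref{saddle}) and Potter's
bound show that $\theta$ is bounded, and hence $\theta=1+\zeta+o(1)$. For
fixed $v>0$, $V(vt)-V=-h(t)[\ln v+o(1)]$. By dominated convergence,
\[
q=\int_0^\infty dv\,e^{-v}V(vt/\theta)
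=V+h(t)[\gamma_E+\ln\theta+o(1)],
\]
where $\gamma_E$ is Euler's constant. It follows that
$\Lambda x=y+\zeta(\gamma_E+\ln\theta)+o(1)$, and
\begin{equation}
\mathcal E\sim ae^{-y}\,\frac{e^{-\gamma_E\zeta}}{\Gamma(1+\zeta)}.
\label{dick}
\end{equation}
The last factor is less than one for $\zeta>0$. It also occurs in the law
of the Dickman subordinator \cite{CSZ}.

The single-jump term $\mathcal T$ overtakes $ae^{-y}$ at
\begin{equation}
y_*=\ln\frac{1}{u_+\Delta}+(1+\alpha_+)\ln\ln\frac1\Delta+o(1)
\sim(\alpha_+-1)\ln\frac1V.
\end{equation}
The exponential law $P\sim ae^{-y}$ holds throughout the region
$x\to\infty$, $y_*-y\to\infty$ if and only if
\begin{equation}
\frac{h(t)}{V(t)}\ln\frac1{V(t)}\to0.
\label{crit}
\end{equation}
Indeed, under this condition $\zeta\to0$ and
$\mathcal TH(y-1)=o(ae^{-y})$ in the region. If it fails, there is a
sequence of times along which we can choose $y\le y_*/2$ with $\zeta$
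equal to a positive constant. Equation (\ref{dick}) then contradicts the
exponential law.

Condition (\ref{crit}) holds for $V\propto\ln^{-v}t$ with any $v>0$. For
$V=\exp(-\ln^vt)$ with $0<v<1$, it holds exactly when $v<1/2$. For
$v\ge1/2$, therefore, a geometric number of jumps with mean $1/V$ does not
give the correct density, even before the power tail appears.

\section{CONCLUSIONS}
\label{Con}

We have replaced the limiting density of CTRWs with superheavy-tailed
waiting times by asymptotic formulas whose relative error vanishes
uniformly in space. Heavy-tailed branches of the limiting density need no
correction at large distances. Empty branches are filled by a single jump
against the bias, which for $\alpha\ne1$ produces the second scaling
function (\ref{Q}). On exponential branches, a saddle-point term competes
with a single-jump term. For a finite drift, the criterion (\ref{crit})
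decides whether the exponential law extends to the crossover.

The derivation covers all positive tail indexes and all slowly varying
$h$. It assumes bounded densities and, in the balanced case
$\alpha_\pm=1$, $u_+=u_-$, the convergence of the truncated mean. We have
not treated that case without this assumption, and we have not estimated
the rate of convergence.

\appendix*
\section{Estimates for the tilted walk}

Consider an exponential branch without a drift, so that $l_1=0$ and
$1<\beta\le2$. Let $a/2\le\lambda\le a\ln^{3/4}(1/\Delta)$, and write
$M(\lambda)-1$ as an integral of $(e^{\lambda\xi}-1-\lambda\xi)w(\xi)$.
The terms produced by the cutoff and the part with $\xi>1/\lambda$ are at
most $Ce^{\lambda/a}\lambda^{1+\alpha_+}/a=V\Delta^{1-o(1)}$. The
remainder is asymptotic to $u_-\Gamma(-\alpha)\lambda^\alpha$ for
$\alpha<2$ and to $\lambda^2\mu_2(1/\lambda)/2$ for $\alpha\ge2$. In both
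cases,
\[
M(\lambda)-1\sim V(\lambda/a)^\beta.
\]
The same splitting shows that $\lambda M'$ and $\lambda^2M''$ are
asymptotic to $\beta$ and $\beta(\beta-1)$ times this quantity, and it
bounds the third absolute moment. For $q$ in the range (\ref{qrange}),
and also for $s=1/t$, the root $\Lambda$ lies in the above interval of
$\lambda$. The mean $m$, variance $\sigma^2$, and third absolute moment
$m_3$ of $\tilde w$ thus satisfy
\begin{equation}
\Lambda\sim a\Big(\frac qV\Big)^{1/\beta},\quad
m\sim\frac{\beta q}{\Lambda},\quad
\sigma^2\sim\frac{\beta(\beta-1)q}{\Lambda^2},\quad
m_3\le\frac{Cq}{\Lambda^3}.
\label{moments}
\end{equation}

Let $\chi(k)$ be the characteristic function of $\tilde w$. The densities
$\tilde w$ are uniformly bounded and converge to $w$ in $L^1$. Hence
$\int dk\,|\chi|^2\le C$, and $|\chi|\le1-c$ for $|k|$ larger than any
fixed constant. For small $|k|$, restrict the integral
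\[
1-|\chi(k)|^2=\iint d\xi\,d\xi'\,[1-\cos k(\xi-\xi')]\,
\tilde w(\xi)\tilde w(\xi')
\]
to $|\xi|,|\xi'|\le R_k=\frac12\min\{1/|k|,1/\Lambda\}$, where
$\tilde w\ge cw$. This gives $1-|\chi|^2\ge ck^2\mu_2(R_k)$. The function
$\mu_2$ is regularly varying with index $2-\beta$, and
$\Lambda^2\mu_2(1/\Lambda)\asymp q$. For a fixed $\beta'\in(1,\beta)$ and
small $|k|$, Potter's bound then yields
\begin{equation}
|\chi(k)|\le\exp\big(-cq\min\{|k/\Lambda|^2,|k/\Lambda|^{\beta'}\}\big).
\label{chi}
\end{equation}
In the Fourier inversion integral for $\tilde w_n$, $n\ge2$, the other
values of $k$ contribute $O(e^{-cn})$. Since
$\Lambda q^{-1/\beta'}\to\infty$, we get for all $n\ge1$
\begin{equation}
\sup_x\tilde w_n(x)\le C\Lambda\big[(nq)^{-1/2}+(nq)^{-1/\beta'}\big].
\label{supw}
\end{equation}
If $nq\to\infty$, Lyapunov's ratio $m_3/(\sigma^3\sqrt n)$ tends to zero,
and so does $\sigma\sqrt n\,e^{-cn}$. Dominated convergence with
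Eq.~(\ref{chi}) gives, uniformly in $x$,
\begin{equation}
\sigma\sqrt{2\pi n}\,\tilde w_n(x)=e^{-(x-nm)^2/(2n\sigma^2)}+o(1).
\label{gauss}
\end{equation}

Now let $y\to\infty$, so that $J=qN\sim\Lambda x/\beta\to\infty$. Note
that $\sigma\sqrt N/m\asymp\sqrt{N/q}$. By Eq.~(\ref{gauss}), the sum of
$m\tilde w_n(x)$ over $|n-N|\le R\sqrt{N/q}$ converges to a Gaussian
probability, which tends to one as $R\to\infty$.

Outside this window, split the walk into two nearly equal blocks. One of
them deviates from its mean by at least $|x-nm|/2$. Chebyshev's inequality
and Eq.~(\ref{supw}) give, with $v=nq$,
\[
\tilde w_n(x)\le C\Lambda\,(v^{-1/2}+v^{-1/\beta'})\,\frac{v}{(v-J)^2}.
\]
For $n=1$ this is trivial, since $\tilde w(x)=0$. Summation over
$|v-J|>R\sqrt J$, with step $q$ in $v$, yields at most
$C(\Lambda/q)(R^{-1}+J^{-1/2})$. As $\Lambda/q\asymp1/m$, both relations
(\ref{renewal}) follow.

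\end{document}
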